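\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\xp}{\mathbf{x}^{+}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
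\newcommand{\PP}{\mathcal{P}}
\newcommand{\Cau}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Bounding the Error of GMRES Without the Condition Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized minimal residual method (GMRES) of Saad and Schultz \cite{SS} controls the residual of $\A\xx=\bb$, but the usual passage from residual to error costs a factor $\norm{\A^{-1}}$. For ill-posed equations this factor is infinite, and it has been an open problem to decide when GMRES is a regularization method. We settle this problem for all bounded normal operators. With exact data, the iterates are bounded by an absolute constant times the norm of the solution, and they converge in norm. With noisy data, the discrepancy principle returns an order-optimal approximation whenever it stops. The resulting scheme is a regularization method if and only if every consistent equation has a solution in the closure of its Krylov subspace, as is the case for every compact normal operator. For a matrix with eigenvector basis $\V$, we show that the relative error of every iterate is $O(\kappa(\V)^2)$ and that the exponent is sharp. The proofs combine the reproducing property of the residual with Tolsa's estimates for analytic capacity.
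\end{abstract}

\section{Introduction}
\label{sec:intro}

We study the linear equation
\begin{align}
\label{eq:problem}
\A\xx=\bb,\qquad \norm{\bb-\A\xp}\le\delta,
\end{align}
where $\A$ is a bounded operator on a complex Hilbert space $\HH$, $\xp$ is the solution to be recovered, and $\delta\ge0$ is the noise level. Our main interest is in the case where $\A$ has no bounded inverse, as happens for integral equations of the first kind and in deconvolution \cite{EHN}. A small residual then says little about the error, and an iterative solver has to be stopped before it fits the noise. The standard rule is the discrepancy principle, which stops once the residual is comparable to $\delta$. The same difficulty arises for matrices whose condition number is too large to give useful bounds.

For conjugate gradients on the normal equation, the theory is well developed. The method converges under the discrepancy principle and attains the optimal rates \cite{Nem,Hanke,EHN}, but every iteration needs a product with $\A^*$. Similar results hold for the minimal residual method when $\A$ is Hermitian positive semi-definite \cite{Hanke,Plato}. For indefinite Hermitian operators, Hanke \cite{Hanke} analyzes a variant of MINRES \cite{PS} whose Krylov subspace starts from $\A\bb$. These analyses depend on the zeros of the residual polynomials being real.

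GMRES needs no adjoint and is widely applied to non-Hermitian ill-posed problems, but much less is known about it. Calvetti, Lewis and Reichel \cite{CLR} proved that it is a regularization method when the exact data generate a \emph{finite-dimensional} Krylov subspace. Later studies document both successes and failures \cite{JH,GNNR,Neu}. Gazzola et al.\ \cite{GNNR} distinguish three causes of failure: the subspace may contain no good approximation, GMRES may miss a good approximation that is there, and the noise enters the subspace through the starting vector. The first cause has been studied under the name of Krylov solvability \cite{CMN,CM}, and Caruso \cite{Car} showed that compact normal operators are Krylov solvable. That result concerns the closure of the subspace for exact data and does not bound any iterate. Outside the semi-definite case, we know of no published regularization theorem for GMRES on normal operators that dispenses with the hypothesis of \cite{CLR}.

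\textbf{Contributions.} We show that, for normal operators, lack of Krylov solvability is the only obstruction. No change to GMRES or to the stopping rule is needed, and our constants do not depend on the dimension, the iteration number or the spectrum.
\begin{itemize}
\item From a general error bound (Theorem~\ref{thm:main}), we deduce that the discrepancy principle is order optimal for every threshold $\tau>1$ and every H\"older source condition. We also characterize the normal operators for which GMRES is a regularization method (Theorem~\ref{thm:noisy}).
\item For exact data, we prove that $\norm{\xx_k-\xp}\le C_*\norm{\xp}$ with an absolute constant $C_*$, and that the iterates always converge in norm (Theorem~\ref{thm:exact}). For inconsistent data, we prove convergence of the refined iterates of \cite{LMR} (Corollary~\ref{cor:inconsistent}).
\item We extend the bounds to operators that are similar to normal ones, which include all diagonalizable matrices (Theorem~\ref{thm:similar}). Two examples show that the growth of the exact-data bound and of the required threshold with the conditioning of the similarity cannot be improved.
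\end{itemize}

After fixing notation, we treat normal operators in Section~\ref{sec:normal} and diagonalizable ones in Section~\ref{sec:similar}. Section~\ref{sec:conclusion} lists what remains open, and Appendix~\ref{app:capacity} states the results on analytic capacity that we use.

\subsection*{Notation and definitions}

The inner product is conjugate-linear in its first argument. Real spaces are covered by complexification, and arithmetic is exact. We write $\PP_k$ for the complex polynomials of degree at most $k$. The Krylov subspaces are $\K_k=\K_k(\A,\bb)=\Span\{\bb,\A\bb,\dots,\A^{k-1}\bb\}$, with $\K_0=\{\zero\}$ and $\K(\A,\bb)=\bigcup_k\K_k$. The GMRES iterate $\xx_k$ is any minimizer of $\norm{\bb-\A\xx}$ over $\K_k$. We put $\rr_k=\bb-\A\xx_k$ and $\rho_k=\norm{\rr_k}$.

We always take $\xp\in\overline{\Range(\A)}$. For normal $\A$, this subspace is $\Null(\A)^\perp$, so $\xp$ is the minimum-norm solution for the exact data. For normal $\A$, we also let $\E_\eps$ be the spectral projection for the disk $\{|\lambda|\le\eps\}$, so that $\E_0$ projects onto $\Null(\A)$. Given an integer $m\ge1$, we use the cutoff
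\begin{align*}
\varphi_\eps(\lambda)=\min\{1,(\eps/|\lambda|)^m\},\qquad \varphi_\eps(0)=1.
\end{align*}
A complex measure $\nu$ has total variation $\norm{\nu}$ and Cauchy transform $\Cau\nu(z)=\int(\lambda-z)^{-1}\,d\nu(\lambda)$.

\begin{definition}[\cite{CMN,Car}]
The equation $\A\xx=\bb$ is \emph{Krylov solvable} if it has a solution in $\overline{\K(\A,\bb)}$. The operator $\A$ is Krylov solvable if this holds for every $\bb\in\Range(\A)$.
\end{definition}

\begin{definition}
Given $\tau>1$ and $\delta>0$, the \emph{discrepancy principle} stops at the first index $k_*\ge0$ with $\rho_{k_*}\le\tau\delta$. GMRES is a \emph{regularization method} for $\A$ if, for every $\xp$, the index $k_*$ is finite for all $\bb$ and $\delta>0$ satisfying \eqref{eq:problem}, and $\norm{\xx_{k_*}-\xp}\to0$ as $\delta\to0$, uniformly over such $\bb$.
\end{definition}

Convergence rates require a source condition.

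\begin{definition}
\label{def:source}
A \emph{source function of order $m$} is a continuous, strictly increasing function $\psi$ on $[0,\infty)$ such that $\psi(0)=0$ and $\psi(t)/t^{m-1}$ is non-increasing for $t>0$. Given $R,\delta>0$, we denote by $\eps_\delta$ the solution of $R\,\eps\,\psi(\eps)=\delta$.
\end{definition}

Suppose $\A$ is normal and $\xp=\psi(|\A|)\ww$ with $\norm{\ww}\le R$. The optimal order of accuracy is then $R\psi(\eps_\delta)$. For instance, if $\A$ has a unit eigenvector $\vv$ whose eigenvalue has modulus $\eps_\delta$, both vectors $\pm R\psi(\eps_\delta)\vv$ are compatible with $\bb=\zero$, so no method can guarantee a smaller error. The H\"older function $\psi(t)=t^s$, $s>0$, has order $\lceil s\rceil+1$ and gives $R\psi(\eps_\delta)=R^{1/(s+1)}\delta^{s/(s+1)}$.

\section{Error bounds for normal operators}
\label{sec:normal}

Throughout this section, $\A$ is normal. The part of the error outside the range of $\E_\eps$ is controlled by the residual. To control the other part of an iterate $p(\A)\bb$, we must bound the polynomial $p$ on a disk around the origin. Our starting point is the following standard fact, which says that the residual evaluates polynomials at the center of that disk.

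\begin{lemma}
\label{lem:reproduce}
For every $f\in\PP_k$, we have $\ip{\rr_k,f(\A)\bb}=f(0)\rho_k^2$.
\end{lemma}
\begin{proof}
The vector $f(\A)\bb-f(0)\rr_k$ lies in $\A\K_k$, which is orthogonal to $\rr_k$.
\end{proof}

We will show that this evaluation extends to a whole disk, provided that the part of $\bb$ near the origin is smaller than the residual.

\subsection{Polynomials near the origin}

We need one deep result, which is a direct consequence of Tolsa's theorems; see Appendix~\ref{app:capacity}.

\begin{fact}
\label{fact:arc}
There is an absolute constant $C_0\ge1$ with the following property. Let $\nu_1,\nu_2$ be finitely supported complex measures, and let $\Gamma\subset\mathbb{C}$ be a compact connected set that avoids their supports. If $|\Cau\nu_1|+|\Cau\nu_2|\ge\alpha>0$ on $\Gamma$, then $\diam\Gamma\le C_0(\norm{\nu_1}+\norm{\nu_2})/\alpha$.
\end{fact}

\begin{lemma}
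\label{lem:measure}
Let $m\ge1$ and $0<\eta<1$. There are $c\in(0,1)$ and $C\ge1$, depending only on $m$ and $\eta$, such that the following holds. Let $k\ge1$, and let $\nu$ be a finitely supported complex measure with
\begin{align}
\label{eq:nu}
\int g\,d\nu=g(0)\quad\text{for all }g\in\PP_{k-1},\qquad\text{and}\qquad\int\varphi_1\,d|\nu|\le\eta.
\end{align}
Then every $f\in\PP_k$ satisfies $\max_{|z|\le c}|f(z)|\le C\big(|f(0)|+\int|f|\,d|\nu|\big)$.
\end{lemma}

\begin{proof}
Put $a=(1-\eta)(7m)^{-m}$ and $Q=24/a$. Let $J$ be the smallest integer greater than $12mC_0Q/a$, and set
\begin{align*}
c=Q^{1-2J},\qquad C=24mC_0/a.
\end{align*}

\emph{Step 1: an identity.} For $z$ outside the support of $\nu$, define
\begin{align*}
D(z)=\int\frac{\lambda}{\lambda-z}\,d\nu(\lambda)=1+z\,\Cau\nu(z).
\end{align*}
The polynomial $g(\lambda)=(f(\lambda)-f(z))/(\lambda-z)$ lies in $\PP_{k-1}$ and satisfies $zg(0)=f(z)-f(0)$. Integrating $zg$ and using \eqref{eq:nu}, we obtain
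\begin{align}
\label{eq:identity}
f(z)D(z)=f(0)+z\,\Cau(f\nu)(z).
\end{align}

\emph{Step 2: a scale with little mass.} The annuli $\{Q^{-2j}<|\lambda|\le Q^{2-2j}\}$, $1\le j\le J$, are disjoint. They lie in the closed unit disk, whose $|\nu|$-mass is at most $\eta$. Hence one of them, say $\Omega=\{t/Q<|\lambda|\le Qt\}$ with $c\le t\le1/Q$, has $|\nu|(\Omega)\le1/J$. The measure $\nu_1=\lambda\,\nu|_\Omega$ then satisfies $\norm{\nu_1}\le Qt/J$.

Let $t\le|z|\le2t$. We split the integral defining $D(z)$ into three parts. The part over $\Omega$ is $\Cau\nu_1(z)$. For $|\lambda|\le t/Q$, we have $|\lambda/(\lambda-z)|\le2/Q$. For $|\lambda|>Qt$, we have $t/|\lambda|\le Q^{-1}\min\{1,1/|\lambda|\}$ and $|z/\lambda|\le1/2$, so
\begin{align*}
\Big|\frac{\lambda}{\lambda-z}-\sum_{j=0}^{m-1}\frac{z^j}{\lambda^j}\Big|\le2\Big(\frac{2t}{|\lambda|}\Big)^m\le\frac4Q\,\varphi_1(\lambda).
\end{align*}
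Together with \eqref{eq:nu}, these estimates give
\begin{align}
\label{eq:approx}
|D(z)-\Cau\nu_1(z)-P(z)|\le\frac6Q=\frac a4,\qquad\text{where}\quad P(z)=\sum_{j=0}^{m-1}z^j\int_{|\lambda|>Qt}\lambda^{-j}\,d\nu(\lambda).
\end{align}

\emph{Step 3: an annulus on which $P$ is not small.} Since $P(0)=1-\nu(\{|\lambda|\le Qt\})$ and $Qt\le1$, we have $|P(0)|\ge1-\eta$. Divide $[t,2t]$ into $m$ intervals of equal length. As $P$ has at most $m-1$ zeros, the interior of one of these intervals contains the modulus of no zero. Let $[s,s+t/(3m)]$ be its middle third, and let $\Omega'$ be the closed annulus with these radii. For $z\in\Omega'$ and any zero $\zeta$ of $P$, we have $|\zeta-z|\ge t/(3m)$, and therefore
\begin{align*}
|1-z/\zeta|\ge\frac{|\zeta-z|}{2t+|\zeta-z|}\ge\frac1{7m}.
\end{align*}
Multiplying over the zeros shows that $|P|\ge a$ on $\Omega'$.

\emph{Step 4: the maximum principle.} Let $L>C(|f(0)|+\norm{f\nu})$, and suppose that $|f(z_0)|>L$ for some $|z_0|\le c$. By the maximum principle, the component of $\{|f|>L\}$ containing $z_0$ is unbounded. It stays open and connected when the finite support of $\nu$ is removed. Since $|z_0|<s$, it therefore contains a path $\Gamma\subset\Omega'$ that avoids this support and joins the two boundary circles of $\Omega'$.

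Put $\nu_2=(2t/L)f\nu$. On $\Gamma$, identity \eqref{eq:identity} gives $|D|\le a/4+|\Cau\nu_2|$. Combining this with \eqref{eq:approx} and $|P|\ge a$, we get $|\Cau\nu_1|+|\Cau\nu_2|\ge a/2$ on $\Gamma$. Now Fact~\ref{fact:arc} and the choices of $J$ and $L$ yield
\begin{align*}
\frac t{3m}\le\diam\Gamma\le\frac{2C_0}a\Big(\frac{Qt}J+\frac{2t\norm{f\nu}}L\Big)<\frac t{6m}+\frac t{6m},
\end{align*}
a contradiction. Hence $|f|\le L$ on $\{|z|\le c\}$ for every such $L$.
\end{proof}

\begin{remark}
Identities of the type \eqref{eq:identity}, and the use of analytic capacity to handle the set where a Cauchy transform is uncontrolled, come from Thomson's theorem on bounded point evaluations \cite{Tho} and its later proofs by Brennan \cite{Bre} and by Aleman, Richter and Sundberg \cite{ARS1,ARS2}; see \cite{Put} for a recent account. Those arguments work with a measure that annihilates all polynomials, at a point where its potential $\int|\lambda-z|^{-1}d|\nu|$ is finite. For exact data and $m=1$, Lemma~\ref{lem:measure} serves as a finite-degree form of them. Steps 2 and 3 are added to allow any mass $\eta<1$ near the origin and any order $m$. They are what give every threshold $\tau>1$ and every H\"older rate below.
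\end{remark}

We now transfer Lemma~\ref{lem:measure} to GMRES. The hypothesis is that, for some $k\ge1$ and $\eps>0$,
\begin{align}
\label{eq:hyp}
\rho_{k-1}>0\qquad\text{and}\qquad\norm{\varphi_\eps(\A)\bb}\le\eta\,\rho_{k-1}.
\end{align}
It involves $\rho_{k-1}$ but will control all of $\K_k$. This matters at the stopping index, where $\rho_k$ may be far below the noise level.

\begin{lemma}
\label{lem:disk}
Under \eqref{eq:hyp}, every $f\in\PP_k$ satisfies
\begin{align*}
\max_{|z|\le c\eps}|f(z)|\le C\Big(|f(0)|+\frac{\norm{f(\A)\bb}}{\rho_{k-1}}\Big).
\end{align*}
\end{lemma}
\begin{proof}
Replacing $\A$ by $\A/\eps$ changes no residual, so we may assume $\eps=1$. Write $\rho=\rho_{k-1}$ and $\rr_{k-1}=q(\A)\bb$ with $q\in\PP_{k-1}$. Let $\mu$ be the scalar spectral measure of $\bb$, so that $\norm{h(\A)\bb}^2=\int|h|^2d\mu$. Lemma~\ref{lem:reproduce} and the Cauchy--Schwarz inequality give
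\begin{align*}
\int\bar q\,g\,d\mu=\rho^2g(0)\quad(g\in\PP_{k-1}),\qquad\int|q|\varphi_1\,d\mu\le\eta\rho^2,\qquad\int|qf|\,d\mu\le\rho\norm{f(\A)\bb}.
\end{align*}
For fixed $f$, these relations involve the integrals of finitely many continuous functions over the compact spectrum of $\A$. By Carath\'eodory's theorem on convex hulls, some finitely supported positive measure $\mu'$ has the same integrals. Apply Lemma~\ref{lem:measure} to $\nu=\bar q\,\mu'/\rho^2$.
\end{proof}

\begin{theorem}[Error Bound for Normal Operators]
\label{thm:main}
Let $\A$ be normal and suppose that \eqref{eq:hyp} holds. There is a constant $C_1\ge1$, depending only on $m$ and $\eta$, with the following properties.
\begin{enumerate}
\item Every $\uu\in\K_k$ satisfies $\eps\norm{\uu}\le C_1\norm{\A\uu}$.
\item For every $\yy\in\K_k$ and every $\xx\in\HH$,
\begin{align}
\label{eq:main}
\norm{\yy-\xx}\le C_1\Big(\norm{\E_\eps\xx}+\frac{\norm{\bb-\A\yy}+\norm{\bb-\A\xx}}{\eps}\Big).
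\end{align}
\end{enumerate}
\end{theorem}
\begin{proof}
Put $t=c\eps$, $\rho=\rho_{k-1}$ and $C_1=(C+2)/c$. The spectral theorem and \eqref{eq:hyp} give
\begin{align}
\label{eq:split}
\norm{(\I-\E_t)\vv}\le\norm{\A\vv}/t\quad\text{for all }\vv\in\HH,\qquad\text{and}\qquad\norm{\E_t\bb}\le\rho.
\end{align}

For the first claim, write $\uu=g(\A)\bb$ with $g\in\PP_{k-1}$, and apply Lemma~\ref{lem:disk} to $f(z)=zg(z)$. By the maximum principle, $|g|\le C\norm{\A\uu}/(t\rho)$ on $\{|z|\le t\}$. Hence $\norm{\E_t\uu}\le C\norm{\A\uu}/t$, and \eqref{eq:split} gives $\norm{\uu}\le(C+1)\norm{\A\uu}/t$.

For the second claim, write $\yy=p(\A)\bb$ with $p\in\PP_{k-1}$, and put $s=\norm{\bb-\A\yy}$ and $e=\norm{\bb-\A\xx}$. Apply Lemma~\ref{lem:disk} to $f(z)=1-zp(z)$. In the same way, $|p|\le(1+C+Cs/\rho)/t$ on $\{|z|\le t\}$. Using both $\norm{\E_t\bb}\le\rho$ and $\norm{\E_t\bb}\le e+t\norm{\E_t\xx}$, we obtain
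\begin{align*}
\norm{\E_t\yy}\le\frac{(1+C)\norm{\E_t\bb}+Cs}{t}\le(1+C)\norm{\E_t\xx}+\frac{(1+C)e+Cs}{t}.
\end{align*}
Finally, $\norm{\yy-\xx}\le\norm{\E_t\yy}+\norm{\E_t\xx}+(s+e)/t$ by \eqref{eq:split}, which proves \eqref{eq:main}.
\end{proof}

\subsection{Noisy data}

It is convenient to allow two thresholds, $1<\tau_0\le\tau$. Fix $\xp$. We call $\yy$ \emph{admissible at level $\delta>0$} if there are $\bb$ satisfying \eqref{eq:problem} and $k\ge0$ such that
\begin{align*}
\yy\in\K_k(\A,\bb),\qquad\norm{\bb-\A\yy}\le\tau\delta,\qquad\text{and either }k=0\text{ or }\rho_{k-1}\ge\tau_0\delta.
\end{align*}

\begin{proposition}
\label{prop:admissible}
Let $e(\delta)$ be the supremum of $\norm{\yy-\xp}$ over all $\yy$ admissible at level $\delta$.
\begin{enumerate}
\item We have $e(\delta)\to0$ as $\delta\to0$.
\item If $\xp=\psi(|\A|)\ww$, where $\norm{\ww}\le R$ and $\psi$ is a source function of order $m$, then $e(\delta)\le C_2R\psi(\eps_\delta)$. The constant $C_2$ depends only on $m$, $\tau_0$ and $\tau$.
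\end{enumerate}
\end{proposition}
\begin{proof}
Put $\eta=(\tau_0+1)/(2\tau_0)$ and $\theta=\min\{1,(\tau_0-1)/2\}$. We claim that
\begin{align}
\label{eq:claim}
\norm{\varphi_\eps(\A)\A\xp}\le\theta\delta\quad\Longrightarrow\quad e(\delta)\le C_1\big(\norm{\E_\eps\xp}+(\tau+1)\delta/\eps\big).
\end{align}
If $k\ge1$, then $\norm{\varphi_\eps(\A)\bb}\le(1+\theta)\delta\le\eta\tau_0\delta\le\eta\rho_{k-1}$, so \eqref{eq:main} applies with $\xx=\xp$. If $k=0$, then $\yy=\zero$ and $\norm{\A\xp}\le(\tau+1)\delta$, and the bound follows by splitting $\xp$ with $\E_\eps$.

For the first statement, take $m=2$. Then $|\lambda|\varphi_\eps(\lambda)/\eps=\min\{|\lambda|/\eps,\eps/|\lambda|\}$. This is at most $1$ and tends to $0$ with $\eps$. Since $\E_0\xp=\zero$, dominated convergence gives $\norm{\varphi_\eps(\A)\A\xp}=o(\eps)$ and $\norm{\E_\eps\xp}\to0$. For any fixed $M>0$, we may therefore take $\eps=M\delta$ in \eqref{eq:claim} once $\delta$ is small. Hence $\limsup_{\delta\to0}e(\delta)\le C_1(\tau+1)/M$, and $M$ is arbitrary.

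For the second statement, Definition~\ref{def:source} gives $\varphi_\eps(\lambda)|\lambda|\psi(|\lambda|)\le\eps\psi(\eps)$ for all $\lambda$. With $\eps=\theta\eps_\delta$, we get $\norm{\varphi_\eps(\A)\A\xp}\le R\eps\psi(\eps)\le\theta\delta$. Moreover, $\norm{\E_\eps\xp}\le R\psi(\eps_\delta)$ and $\delta/\eps=R\psi(\eps_\delta)/\theta$. So \eqref{eq:claim} gives the result with $C_2=C_1(1+(\tau+1)/\theta)$.
\end{proof}

\begin{theorem}[Regularization for Normal Operators]
\label{thm:noisy}
Let $\A$ be normal and let $\tau>1$.
\begin{enumerate}
\item Whenever $k_*$ is finite, $\norm{\xx_{k_*}-\xp}\le e(\delta)$, where $e$ is as in Proposition~\ref{prop:admissible} with $\tau_0=\tau$. In particular, if $\xp=|\A|^s\ww$ with $s>0$, then
\begin{align*}
\norm{\xx_{k_*}-\xp}\le C(s,\tau)\,\norm{\ww}^{1/(s+1)}\delta^{s/(s+1)}.
\end{align*}
\item The following are equivalent:
\begin{enumerate}
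\item GMRES is a regularization method for $\A$;
\item $\A$ is Krylov solvable;
\item every $\ww$ with $\ip{\ww,\A^j\ww}=0$ for all $j\ge1$ lies in $\Null(\A)$.
\end{enumerate}
\item These conditions hold if $0$ lies in the closure of the unbounded component of the resolvent set of $\A$. In particular, they hold if $\A$ is compact.
\end{enumerate}
\end{theorem}
\begin{proof}
The first part holds because $\xx_{k_*}$ is admissible at level $\delta$.

(a)$\Rightarrow$(b). The exact data $\bb=\A\xp$ satisfy \eqref{eq:problem} for every $\delta>0$. The stopped iterates lie in $\K(\A,\bb)$ and converge to $\xp$.

(b)$\Rightarrow$(c). Let $\ww$ be as in (c), and put $\ww_1=\ww-\E_0\ww$. The only solution of $\A\xx=\A\ww$ in $\overline{\Range(\A)}$ is $\ww_1$, so (b) gives $\ww_1\in\overline{\K(\A,\A\ww)}$. As $\ww$ is orthogonal to this subspace, $\norm{\ww_1}^2=\ip{\ww,\ww_1}=0$.

(c)$\Rightarrow$(a). By the first part, it suffices to show that $k_*$ is finite. The residuals converge to the orthogonal projection $\rr_\infty$ of $\bb$ onto $(\A\K(\A,\bb))^\perp$. Since $\rr_\infty\in\overline{\K(\A,\bb)}$, we have $\A^j\rr_\infty\in\overline{\A\K(\A,\bb)}$, and so $\ip{\rr_\infty,\A^j\rr_\infty}=0$ for $j\ge1$. By (c), $\rr_\infty\in\Null(\A)$. Because $\bb-\rr_\infty\in\overline{\Range(\A)}$, it follows that $\rr_\infty=\E_0\bb=\E_0(\bb-\A\xp)$. Thus
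\begin{align}
\label{eq:limit}
\lim_{k\to\infty}\rho_k\le\delta<\tau\delta.
\end{align}

For the third part, suppose that (c) fails for $\ww$, and run GMRES with $\bb=\ww-\E_0\ww\neq\zero$. Then $\ip{\bb,\A^j\bb}=0$ for $j\ge1$, so $\rr_k=\bb$ for all $k$. Also, $\varphi_\eps(\A)\bb\to\zero$ as $\eps\to0$. Hence \eqref{eq:hyp} holds for all $k$ with $m=1$, $\eta=1/2$ and one fixed $\eps$. Lemmas~\ref{lem:reproduce} and~\ref{lem:disk} show that every polynomial $f$ satisfies
\begin{align*}
\max_{|z|\le c\eps}|f(z)|\le2C\,\frac{\norm{f(\A)\bb}}{\norm{\bb}}\le2C\max_{\sigma(\A)}|f|.
\end{align*}
Applying this to $f^n$ and letting $n\to\infty$ removes the factor $2C$. So the disk $\{|z|\le c\eps\}$ lies in the polynomially convex hull of $\sigma(\A)$, which is the complement of the unbounded component of the resolvent set. This contradicts the hypothesis. Finally, the resolvent set of a compact operator is connected and dense.
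\end{proof}

\begin{remark}
The third part also covers normal operators whose eigenvalues approach the origin from every direction, as can happen for periodic convolutions with nonsymmetric kernels. The bilateral shift violates (c). The first part still applies to such operators, so GMRES can fail for them only by never meeting the stopping criterion.
\end{remark}

\subsection{Exact data}

For the rest of the paper, $C_*=3C_1$, where $C_1$ is the constant of Theorem~\ref{thm:main} for $m=1$ and $\eta=1/2$. Thus $C_*$ is an absolute constant.

\begin{theorem}[Boundedness and Convergence for Normal Operators]
\label{thm:exact}
Let $\A$ be normal and $\bb=\A\xp\ne\zero$.
\begin{enumerate}
\item For all $k\ge1$ and all $\uu\in\K_k$,
\begin{align}
\label{eq:exact}
\norm{\xx_k-\xp}\le C_*\norm{\xp}\qquad\text{and}\qquad\rho_{k-1}\norm{\uu}\le C_*\norm{\xp}\,\norm{\A\uu}.
\end{align}
\item The sequence $(\xx_k)$ converges in norm. Its limit is $\xp$ if and only if $\A\xx=\bb$ is Krylov solvable, and this happens if and only if $\rho_k\to0$.
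\item If $\xp=|\A|^s\ww$ with $s>0$, then $\norm{\xx_k-\xp}\le C(s)\norm{\ww}^{1/(s+1)}\rho_k^{s/(s+1)}$ for all $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\K_k\subset\Range(\A)$, we have $\xx_k=\xp$ whenever $\rho_k=0$. This proves \eqref{eq:exact} when $\rho_{k-1}=0$. Otherwise, take $m=1$ and $\eps=\rho_{k-1}/(2\norm{\xp})$. As $|\lambda|\varphi_\eps(\lambda)\le\eps$, condition \eqref{eq:hyp} holds with $\eta=1/2$. Theorem~\ref{thm:main} and $\rho_k\le\rho_{k-1}$ now give \eqref{eq:exact}.

If $\rho_k>0$, then $\xx_k$ is admissible at level $\delta=\rho_k/2$ with $\tau_0=\tau=2$. Proposition~\ref{prop:admissible} therefore gives the third part, and it shows that $\rho_k\to0$ implies $\xx_k\to\xp$. Clearly, $\xx_k\to\xp$ implies Krylov solvability, which in turn implies $\rho_k\to0$.

It remains to prove convergence when $\rho_k\to\rho_\infty>0$. In that case, \eqref{eq:exact} gives $\rho_\infty\norm{\xx_k-\xx_j}\le C_*\norm{\xp}\norm{\rr_k-\rr_j}$ for all $j,k$. The residuals converge, so $(\xx_k)$ is a Cauchy sequence.
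\end{proof}

\begin{remark}
The second inequality in \eqref{eq:exact} says that the smallest singular value of the $(k+1)\times k$ Arnoldi matrix is at least $\rho_{k-1}/(C_*\norm{\xp})$. So this singular value cannot become small before the residual does. The condition $\rho_k\to0$ means that $\A\K(\A,\bb)$ is dense in $\overline{\K(\A,\bb)}$. In \cite[Section 3.2]{CMN}, this density is shown to be necessary for Krylov solvability, and sufficient when $\A^{-1}$ is bounded. For normal operators, Theorem~\ref{thm:exact} removes the invertibility assumption.
\end{remark}

\subsection{Inconsistent data}

Now let $\bb=\bb'+\bb_0$, where $\bb'=\A\xp$ and $\zero\ne\bb_0\in\Null(\A)$. The iterates then acquire a component along $\bb_0$, which need not stay bounded. For Hermitian matrices, Liu, Milzarek and Roosta \cite{LMR} introduced the refined iterate
\begin{align*}
\hat\xx_k=\xx_k-\frac{\ip{\rr_k,\xx_k}}{\rho_k^2}\,\rr_k,
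\end{align*}
and proved that it equals the pseudo-inverse solution when MINRES terminates. Du, Fan and Wang \cite{DFW} extended this to GMRES for range-symmetric matrices. In infinite dimensions, the iteration need not terminate, but Theorem~\ref{thm:exact} gives the following.

\begin{corollary}
\label{cor:inconsistent}
We have $\norm{\hat\xx_k}\le(C_*+1)\norm{\xp}$ for all $k$. If $\A\xx=\bb'$ is Krylov solvable, then $\hat\xx_k\to\xp$.
\end{corollary}
\begin{proof}
Let $k\ge1$ and $\xx_k=p(\A)\bb$ with $p\in\PP_{k-1}$. Put $\xx_k'=p(\A)\bb'$ and $\rr_k'=\bb'-\A\xx_k'$. Then
\begin{align*}
\xx_k=\xx_k'+p(0)\bb_0\qquad\text{and}\qquad\rr_k=\rr_k'+\bb_0.
\end{align*}
Since $\bb_0\perp\Range(\A)$, the vector $\xx_k'$ is the GMRES iterate for $\bb'$. Lemma~\ref{lem:reproduce} gives $\hat\xx_k=\xx_k-p(0)\rr_k=\xx_k'-p(0)\rr_k'$. Applied to $\bb'$, the same lemma shows that $p(0)\rr_k'$ is the orthogonal projection of $\xx_k'$ onto $\Span\{\rr_k'\}$. Hence $\norm{\hat\xx_k}\le\norm{\xx_k'}$, and \eqref{eq:exact} gives the bound. Because $\rr_k'\perp\A\K_k(\A,\bb')$, we also have
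\begin{align*}
\norm{\hat\xx_k-\xp}\le\norm{\xx_k'-\xp}+\dist\big(\xp,\A\K_k(\A,\bb')\big).
\end{align*}
Under Krylov solvability, the first term tends to zero by Theorem~\ref{thm:exact}. Moreover, $\overline{\A\K(\A,\bb')}$ then contains $\bb'$, hence all of $\K(\A,\bb')$, and hence $\xp$. So the second term tends to zero as well.
\end{proof}

\section{Error bounds for diagonalizable operators}
\label{sec:similar}

We turn to operators of the form $\A=\V\N\V^{-1}$, where $\N$ is normal and $\V$ is boundedly invertible. We write $\kappa=\kappa(\V)=\norm{\V}\norm{\V^{-1}}$ and scale $\V$ so that $\norm{\V^{-1}}=1$. The classical residual bound for such operators is linear in $\kappa$ \cite{SS}. The next example shows that the error can grow faster.

\begin{example}
\label{ex:square}
Let $\kappa\ge1$ and $t=1/\kappa$. Let $\N=\mathbf{S}+t\I$, where $\mathbf{S}$ is the cyclic shift $\ee_1\mapsto\ee_2\mapsto\ee_3\mapsto\ee_1$ on $\mathbb{C}^3$, and let $\V=\operatorname{diag}(1,\kappa,1)$. With $\bb=\ee_2$, we have
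\begin{align*}
\A=\begin{bmatrix}t&0&1\\ \kappa&t&0\\0&t&t\end{bmatrix},\qquad
\xp=\frac t{1+t^3}\begin{bmatrix}1\\t\\-t\end{bmatrix},\qquad
\xx_1=\frac{\ip{\A\bb,\bb}}{\norm{\A\bb}^2}\,\bb=\frac\kappa2\,\ee_2.
\end{align*}
Since $\norm{\xp}\le\sqrt3/\kappa$, it follows that $\norm{\xx_1-\xp}\ge(\kappa^2/4-1)\norm{\xp}$.
\end{example}

Up to an absolute constant, this is the worst that can happen at any step and in any dimension.

\begin{theorem}[Error Bounds for Diagonalizable Operators]
\label{thm:similar}
Let $\A=\V\N\V^{-1}$ be as above.
\begin{enumerate}
\item If $\bb=\A\xp$, then $\norm{\xx_k-\xp}\le C_*\kappa^2\norm{\xp}$ for all $k$.
\item Let $\tau>\kappa$. Then GMRES is a regularization method for $\A$ if and only if $\N$ is Krylov solvable.
\item Let $\tau>\kappa$, and let $\xp=\V\psi(|\N|)\ww$, where $\norm{\ww}\le R$ and $\psi$ is a source function of order $m$. Whenever $k_*$ is finite, $\norm{\xx_{k_*}-\xp}\le C(m,\tau,\kappa)\,R\psi(\eps_\delta)$.
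\end{enumerate}
\end{theorem}
\begin{proof}
For $\vv\in\HH$, write $\tilde\vv=\V^{-1}\vv$, so that $\norm{\tilde\vv}\le\norm{\vv}\le\kappa\norm{\tilde\vv}$. Let $\tilde\rho_k$ be the GMRES residual norms for $(\N,\tilde\bb)$. Since $\K_k(\N,\tilde\bb)=\V^{-1}\K_k(\A,\bb)$, we have
\begin{align}
\label{eq:compare}
\tilde\xx_k\in\K_k(\N,\tilde\bb),\qquad\tilde\rho_k\le\norm{\tilde\bb-\N\tilde\xx_k}\le\rho_k\le\kappa\tilde\rho_k.
\end{align}
Also, $\tilde\xx^+\in\overline{\Range(\N)}$ and $\norm{\tilde\bb-\N\tilde\xx^+}\le\delta$.

For the first part, we may assume $k\ge1$ and $\tilde\rho_{k-1}>0$, since otherwise $\xx_k$ is $\zero$ or $\xp$. Apply \eqref{eq:main} to $(\N,\tilde\bb)$ with $m=1$, $\eta=1/2$ and $\eps=\tilde\rho_{k-1}/(2\norm{\tilde\xx^+})$. By \eqref{eq:compare}, this gives $\norm{\tilde\xx_k-\tilde\xx^+}\le C_1(1+2\kappa)\norm{\tilde\xx^+}$. Returning to the original norm costs a factor $\kappa$.

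Now let $\tau>\kappa$. If $k_*$ is finite, then \eqref{eq:compare} shows that $\tilde\xx_{k_*}$ is admissible for $\N$ at level $\delta$, with $\tau_0=\tau/\kappa>1$. Proposition~\ref{prop:admissible} gives the third part, as well as convergence of the stopped iterates as $\delta\to0$. If $\N$ is Krylov solvable, then \eqref{eq:limit} and \eqref{eq:compare} give $\lim_k\rho_k\le\kappa\delta<\tau\delta$, so $k_*$ is always finite. Conversely, if GMRES is a regularization method for $\A$, then $\A$ is Krylov solvable, as in the proof of Theorem~\ref{thm:noisy}. This property is invariant under similarity.
\end{proof}

The threshold $\tau$ does have to grow linearly with $\kappa$ if the bounds are to be independent of the eigenvalues.

\begin{example}
\label{ex:threshold}
Fix $\tau>1$ and put $\delta=1/(2\tau)$. For $0<\xi\le1/2$, let
\begin{align*}
\A=\begin{bmatrix}1&2\tau\\0&\xi\end{bmatrix},\qquad\xp=\begin{bmatrix}1\\0\end{bmatrix},\qquad\bb=\begin{bmatrix}1\\-\delta\end{bmatrix}.
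\end{align*}
The eigenvectors of $\A$ make an angle $\vartheta$ with $\cot\vartheta=2\tau/(1-\xi)\le4\tau$. Normalizing them gives $\kappa=\cot(\vartheta/2)\le9\tau$. Since $\A\bb$ is a nonzero multiple of $\ee_2$, we have $\rho_1=1>\tau\delta$. Hence $k_*=2$ and $\xx_{k_*}=\A^{-1}\bb$. The second entry of this vector is $-\delta/\xi$, which is unbounded as $\xi\to0$.
\end{example}

\section{Conclusions}
\label{sec:conclusion}

We analyzed the error of GMRES for normal operators without assuming a bounded inverse, compactness or finite termination. For exact data, the iterates are uniformly bounded and converge in norm. For noisy data, the discrepancy principle is order optimal whenever it stops, and Krylov solvability is necessary and sufficient for regularization. For diagonalizable operators, the relative error with exact data is $O(\kappa(\V)^2)$, and this is sharp. Our constants depend on those in Tolsa's theorems, and we have not determined the best value of $C_*$. Operators that are not similar to normal ones, and the effects of rounding errors, are not covered by our proofs.

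\appendix
\section{Analytic capacity}
\label{app:capacity}

The analytic capacity $\gamma(K)$ of a compact set $K\subset\mathbb{C}$ is the supremum of $\lim_{z\to\infty}|zh(z)|$ over all functions $h$ that are analytic outside $K$, bounded by $1$ and zero at infinity. For an arbitrary set, one takes the supremum over compact subsets. The maximal Cauchy transform of a measure $\nu$ is
\begin{align*}
\Cau_*\nu(z)=\sup_{r>0}\Big|\int_{|\lambda-z|>r}\frac{d\nu(\lambda)}{\lambda-z}\Big|.
\end{align*}
We use three published results, in which $C_T\ge1$ is an absolute constant.
\begin{enumerate}
\item If $\Gamma$ is compact and connected, then $\gamma(\Gamma)\ge\frac14\diam\Gamma$ \cite[Chapter 1]{TolBook}.
\item If $K_1$ and $K_2$ are compact, then $\gamma(K_1\cup K_2)\le C_T(\gamma(K_1)+\gamma(K_2))$ \cite{Tol03}.
\item If $\nu$ is a compactly supported finite complex measure and $\alpha>0$, then $\gamma(\{\Cau_*\nu\ge\alpha\})\le C_T\norm{\nu}/\alpha$. This follows from \cite[Proposition 2.1]{Tol02} and \cite{Tol03}, and is stated in this form in \cite[Lemma 1]{Yang}.
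\end{enumerate}

\begin{proof}[Proof of Fact~\ref{fact:arc}]
The sets $\Gamma_i=\{z\in\Gamma:|\Cau\nu_i(z)|\ge\alpha/2\}$, $i=1,2$, are compact and cover $\Gamma$. Outside the support of $\nu_i$, we have $|\Cau\nu_i|\le\Cau_*\nu_i$. The three results above give
\begin{align*}
\tfrac14\diam\Gamma\le\gamma(\Gamma)\le C_T\big(\gamma(\Gamma_1)+\gamma(\Gamma_2)\big)\le\frac{2C_T^2}\alpha\big(\norm{\nu_1}+\norm{\nu_2}\big),
\end{align*}
so we may take $C_0=8C_T^2$.
\end{proof}

\end{document}
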